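\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Cap}{\operatorname{Cap}}

\title[A short proof for the disordered Discrete Gaussian Chain]{A short proof of delocalisation and of the scaling limit for the disordered long-range Discrete Gaussian Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

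\begin{abstract}
Chalhoub, Dario, Faipeur and Le Ny recently found the exact asymptotics of the height at the origin of the long-range Discrete Gaussian Chain in a random field, for every decay exponent $\alpha>3/2$ and every temperature. We give a short proof of their theorem, including the limiting constants and the logarithmic bound for $\alpha\le 3/2$. The integer constraint is handled by one change of variables in the partition function. All the bounds on the Green's function come from testing its equation against a tent function. The proof uses no entropy, heat kernel estimate, random walk limit theorem or Fourier analysis.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and motivation}
The \emph{Discrete Gaussian Chain} is an integer-valued interface over $\Z$ in which two heights at distance $\ell$ interact quadratically with strength $\ell^{-\alpha}$. Suppose that a random field is added. Raising a block of $n$ heights by one unit then changes the field energy by about $\sqrt n$, while for $\alpha<2$ it costs a flat interface an elastic energy of order $n^{2-\alpha}$. This suggests that the field delocalises the interface when $\alpha>3/2$.

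Chalhoub, Dario, Faipeur and Le Ny~\cite{CDFL} proved this in a sharp form: to leading order, the height at the origin behaves like that of the real-valued ground state. The aim of this article is to give a simpler proof. The three theorems below are theirs.

\subsection{Framework and results}

\subsubsection{Height functions and Gibbs measures}
Fix $\alpha\in(1,\infty]$ and $\beta,\lambda>0$. Let $J(0):=0$ and $J(\ell):=|\ell|^{-\alpha}$ for $\ell\neq0$, which is read as $\one_{\{|\ell|=1\}}$ when $\alpha=\infty$. The disorder $(\eta_x)_{x\in\Z}$ is i.i.d.\ with mean $0$ and variance $1$, and $\E$ is the expectation over it. Write $\Lambda_N:=\{-N,\dots,N\}$. On the functions $\phi:\Z\to\Z$ vanishing outside $\Lambda_N$, consider the probability measure
\[
\mu_N^\eta(\phi)\propto\exp\Big(-\frac\beta2\sum_{x<y}J(x-y)\big(\phi(x)-\phi(y)\big)^2+\beta\lambda\sum_x\eta_x\phi(x)\Big).
\]
The expectation of $F$ under a measure $\mu$ is written $\mu[F]$.

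For infinite volume, let $\Omega_\alpha$ be the set of $\phi:\Z\to\Z$ with $\sum_yJ(y)|\phi(y)|<\infty$. We say that a probability measure on $\Omega_\alpha$ is \emph{Gibbs in} a finite set $B$ if, given the heights outside $B$, those in $B$ have law proportional to $e^{-\beta H_B^\eta}$, where
\begin{multline*}
H_B^\eta(\phi):=\frac12\sum_{\substack{x,y\in B\\ x<y}}J(x-y)\big(\phi(x)-\phi(y)\big)^2\\
+\sum_{x\in B,\,y\notin B}J(x-y)\Big(\frac{\phi(x)^2}2-\phi(x)\phi(y)\Big)-\lambda\sum_{x\in B}\eta_x\phi(x).
\end{multline*}
Thus $\mu_N^\eta$ is Gibbs in every $B\subseteq\Lambda_N$. A \emph{shift-covariant Gibbs measure} is a measurable map $\eta\mapsto\mu^\eta$ such that, almost surely, $\mu^\eta$ is Gibbs in every finite set and translating $\eta$ translates $\mu^\eta$.

\subsubsection{Results}

\begin{theorem}[Qualitative delocalisation~\cite{CDFL}]\label{thm:qual}
If $\alpha\in(3/2,\infty]$, no shift-covariant Gibbs measure satisfies $\E\,\mu^\eta[|\phi(0)|]<\infty$.
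\end{theorem}

The main theorem involves a continuum Green's function.

\begin{definition}[Limiting operator and Green's function]\label{def:A}
Set
\[
Af(t):=\begin{cases}\displaystyle\int_0^\infty\frac{2f(t)-f(t+z)-f(t-z)}{z^\alpha}\,dz&\text{for }\alpha\in(1,3),\\[2mm]
-f''(t)&\text{for }\alpha\in[3,\infty].\end{cases}
\]
Let $G_\alpha(t,z)$ be the Green's function of $A$ in $(-1,1)$ with zero exterior condition, and $G_\alpha(z):=G_\alpha(0,z)$. For $\alpha\ge3$, this is $G_\alpha(z)=\max(1-|z|,0)/2$.
\end{definition}

With $\sigma_\alpha:=\sum_{\ell\ge1}\ell^2J(\ell)$, define
\begin{equation}\label{eq:bN}
b_N:=\begin{cases}N^{\alpha-2}&\text{for }\alpha\in(1,3),\\ N/\ln N&\text{for }\alpha=3,\\ N/\sigma_\alpha&\text{for }\alpha\in(3,\infty],\end{cases}
\qquad\text{so that}\qquad
Nb_N^2=\begin{cases}N^{2\alpha-3},\\ N^3/(\ln N)^2,\\ N^3/\sigma_\alpha^2.\end{cases}
\end{equation}

\begin{theorem}[Asymptotic height at the origin~\cite{CDFL}]\label{thm:main}
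If $\alpha\in(3/2,\infty]$, then
\[
\frac{\E\,\mu_N^\eta[\phi(0)^2]}{Nb_N^2}\underset{N\to\infty}{\longrightarrow}\lambda^2\int_{-1}^1G_\alpha(t)^2\,dt .
\]
If $\alpha\in(1,3/2]$, then $\E\,\mu_N^\eta[\phi(0)^2]\le C(\alpha,\beta,\lambda)(\ln N)^2$ for all $N\ge2$.
\end{theorem}

\begin{theorem}[Central limit theorem~\cite{CDFL}]\label{thm:clt}
Let $\alpha\in(3/2,\infty]$. Under the annealed measure $\E\,\mu_N^\eta$, the variable $\phi(0)/(\E\,\mu_N^\eta[\phi(0)^2])^{1/2}$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

\begin{remark}
Two comments on Theorem~\ref{thm:main}:
\begin{itemize}
\item For $\alpha<3$, $A$ is the fractional Laplacian $(-\Delta)^{(\alpha-1)/2}$, normalised to have kernel $|z|^{-\alpha}$. The statement in~\cite{CDFL} is to be read with this normalisation. If $G_\alpha$ is instead defined from the symbol $|\xi|^{\alpha-1}$, the limit must be divided by $\big(\int_\R(1-\cos z)|z|^{-\alpha}dz\big)^2$.
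\item The proof covers the variants mentioned in~\cite{CDFL}. It only needs the $\eta_x$ to be centred, uncorrelated and of variance $1$. Its constants stay bounded as $\beta\to\infty$, so it applies to ground states. It also applies to the annealed variance, because Proposition~\ref{prop:compare} makes the annealed mean negligible.
\end{itemize}
\end{remark}

\subsection{Related works}\mbox{}

\medskip
\textit{Long-range chains and random fields.}
For the chain without disorder, see Garban~\cite{Gar} and the references in~\cite{CDFL}. The energy balance described above is the Imry--Ma argument, made rigorous for spin systems by Aizenman and Wehr~\cite{AW}. Dario, Harel and Peled~\cite[Section~6]{DHP} compared the nearest-neighbour integer-valued model with its real-valued ground state at the level of gradients.

\medskip
\textit{The original proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{CDFL}. It has three parts.
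\begin{itemize}
\item The effect of the integer constraint is estimated by the Gibbs variational principle, applied to shifts that depend on the configuration, together with bounds on conditional entropies.
\item The discrete Green's function is bounded in five regimes of $\alpha$, using heat kernel estimates for long-range walks and bounds on the principal eigenvalue.
\item Its weak convergence is derived from three different random walk limit theorems, for $\alpha<3$, $\alpha=3$ and $\alpha>3$. Estimates on its Fourier coefficients then give the convergence of its $L^2$-norm.
\end{itemize}
These parts are replaced here by Lemma~\ref{lem:shift}, inequality~\eqref{eq:tent} and Section~\ref{sec:scaling} respectively. We keep from~\cite{CDFL} the plan of comparing $\phi(0)$ with the real-valued ground state through block shifts, the monotonicity of the Green's function and a dyadic summation. Sections~\ref{sec:qual} and~\ref{sec:clt} follow their arguments and are included for completeness.

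\medskip
\textit{Origin of the tools.}
The change of variables in Lemma~\ref{lem:shift} is standard. It appears in~\cite[Section~3]{CDFL}, where it is combined with Jensen's inequality to bound a mean; we observe that it also gives the second moment directly. Appendix~\ref{app} is a lattice version of the maximum principle for antisymmetric functions, see~\cite{CLL}. We identify the limit of the Green's function by the consistency argument used for finite difference schemes, see for instance~\cite{HO}. Beyond textbook results, we quote only the classical fact that $G_\alpha$ solves the continuum Dirichlet problem (Section~\ref{sec:cont}).

\subsection{Sketch of proof}
Let $g$ be the Green's function of $\Lambda_N$ with pole at $0$. The real-valued ground state has height $m_N:=\lambda\sum_xg(x)\eta_x$ at the origin. Since $g$ is even and non-increasing in $|x|$, it is a combination $\sum_ka(k)\one_{\Lambda_k}$ with non-negative weights. It follows that
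\[
\phi(0)-m_N=\sum_{k=0}^Na(k)R_{\Lambda_k},
\]
where $R_B$ is the linear part of the energy needed to raise the block $B$ by one unit. Raising $B$ is a bijection of the configurations. This determines the expectations of $e^{\pm\beta R_B}$ exactly, and shows that $R_B$ is at most of the order of the interaction between $B$ and its complement, whatever the field.

The weights $a(k)$ are controlled on each dyadic scale by one inequality, valid for all $\alpha$. It shows that $\phi(0)-m_N$ is negligible. It also provides a square-integrable majorant for the rescaled Green's functions. As these are monotone, they are relatively compact in $L^2$, and it only remains to identify their limit.

\subsection{Convention for constants}
We always take $N\ge2$. The letter $C$ stands for a finite constant whose value can change between occurrences. It never depends on $N$ or $\eta$.

\section{Notation and preliminary results}

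\subsection{Notation}
For finitely supported $f,h:\Z\to\R$, put $Lf(x):=\sum_yJ(x-y)(f(y)-f(x))$ and
\[
\cE(f,h):=\sum_{x<y}J(x-y)\big(f(x)-f(y)\big)\big(h(x)-h(y)\big)=-\sum_xf(x)Lh(x).
\]
As in~\cite{CDFL}, let $\Cap(B):=\sum_{x\in B,\,y\notin B}J(x-y)$. It is at least $2$ for finite non-empty $B$. The quantity $\Cap(\Lambda_k)=2\sum_{\ell\ge1}J(\ell)\min(\ell,2k+1)$ is non-decreasing in $k$. We also set
\[
S(n):=\sum_{\ell=1}^n\ell^2J(\ell).
\]
Comparing sums with integrals gives, for $n\ge1$,
\begin{equation}\label{eq:sizes}
\Cap(\Lambda_n)\le C\begin{cases}n^{2-\alpha}&\text{for }\alpha<2,\\ \ln(n+1)&\text{for }\alpha=2,\\ 1&\text{for }\alpha>2,\end{cases}
\qquad
\frac n{S(n)}\le C\begin{cases}n^{\alpha-2}&\text{for }\alpha<3,\\ n/\ln(n+1)&\text{for }\alpha=3,\\ n&\text{for }\alpha>3.\end{cases}
\end{equation}

\subsection{The discrete Green's function}
Let $g=g_N$ be the unique minimiser of $\frac12\cE(f,f)-f(0)$ among real functions vanishing outside $\Lambda_N$, so that $-Lg=\delta_0$ in $\Lambda_N$. Replacing $f$ by $f(-\,\cdot)$ or by $|f|$ does not increase this functional. Hence $g$ is even and non-negative.

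Outside $\Lambda_N$ we therefore have $Lg\ge0$. Since $\sum_{x\in\Z}Lg(x)=0$, the restriction $\nu$ of $Lg$ to $\Z\setminus\Lambda_N$ is a probability measure. For every finitely supported $f$,
\begin{equation}\label{eq:green}
\cE(g,f)=f(0)-\sum_{|x|>N}\nu(x)f(x).
\end{equation}

\begin{proposition}[Shape and size of the Green's function]\label{prop:green}
Let $a(k):=g(k)-g(k+1)$.
\begin{enumerate}
\item (Monotonicity) For $k\ge0$, one has $a(k)\ge0$.
\item (Decrease across one scale) For $n\ge1$,
\begin{equation}\label{eq:tent}
g(n-1)-g(2n-1)=\sum_{k=n-1}^{2n-2}a(k)\le\frac{3n}{S(n)}.
\end{equation}
\item (Pointwise bound) For $0\le k\le N$,
\begin{equation}\label{eq:pointwise}
g(k)\le C\begin{cases}(k+1)^{\alpha-2}&\text{for }\alpha<2,\\ b_N\big(1+\ln\frac{N+1}{k+1}\big)&\text{for }\alpha\ge2.\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is well known, and a short proof is given in Appendix~\ref{app}.

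For (2), apply~\eqref{eq:green} to the tent function $T(x):=\max(3n-|x|,0)$ to get $\cE(g,T)\le3n$. Both $g$ and $T$ are non-increasing functions of $|x|$, so every term of $\cE(g,T)$ is non-negative. Keeping only the pairs in $[0,3n]$,
\[
3n\ge\sum_{0\le x<y\le3n}(y-x)J(y-x)\sum_{x\le k<y}a(k).
\]
Let $n-1\le k\le2n-2$ and $1\le\ell\le n$. There are $\ell$ pairs with $x\le k<y$ and $y-x=\ell$, and all of them lie in $[0,3n]$. The coefficient of $a(k)$ is thus at least $S(n)$, which proves~\eqref{eq:tent}.

For (3), sum~\eqref{eq:tent} over the values $n=2^j(k+1)$, $j\ge0$, that are at most $N+1$. The left-hand sides add up to $g(k)$. If $\alpha<2$, then~\eqref{eq:sizes} bounds the right-hand sides by a convergent geometric series. If $\alpha\ge2$, each of them is at most $Cb_N$, and there are at most $1+\log_2\frac{N+1}{k+1}$ of them.
\end{proof}

\subsection{The continuum Green's function}\label{sec:cont}
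The function $G_\alpha$ is positive and integrable on $(-1,1)$, and has the following property. For $h\in C_c^\infty(-1,1)$, let $v(t):=\int_{-1}^1G_\alpha(t,z)h(z)\,dz$ for $|t|<1$ and $v(t):=0$ otherwise. Then
\begin{equation}\label{eq:dirichlet}
v\in C(\R)\cap C^\infty(-1,1)\qquad\text{and}\qquad Av=h\ \text{ in }(-1,1).
\end{equation}
For $\alpha\ge3$ this is elementary. For $\alpha<3$ it is classical, see~\cite[Theorem~3.2]{Buc}. (N.B. By the definition of the Green's function in~\cite{Buc}, $v$ is the convolution of $h$ with the fundamental solution, minus a Poisson integral. Both terms are smooth in $(-1,1)$.)

\subsection{Shifting a block}
For a finite non-empty set $B$ and $\phi\in\Omega_\alpha$, let
\[
R_B(\phi):=\sum_{x\in B,\,y\notin B}J(x-y)\big(\phi(x)-\phi(y)\big)-\lambda\sum_{x\in B}\eta_x .
\]

\begin{lemma}\label{lem:shift}
For any $\eta$ and any measure $\mu$ which is Gibbs in $B$,
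\[
\|R_B\|_{L^2(\mu)}\le\frac12\Cap(B)+\frac{\sqrt2}\beta\le\Big(\frac12+\frac1\beta\Big)\Cap(B).
\]
\end{lemma}

\begin{proof}
Expanding the squares gives $H_B^\eta(\phi\mp\one_B)-H_B^\eta(\phi)=\mp R_B(\phi)+\frac12\Cap(B)$. With the heights outside $B$ fixed, $\phi\mapsto\phi\mp\one_B$ is a bijection, so it leaves the partition function unchanged. In other words,
\[
\mu\big[e^{\beta(\pm R_B-\Cap(B)/2)}\big]=1 .
\]
Adding the two identities, we see that $X:=\beta(|R_B|-\Cap(B)/2)$ satisfies $\mu[e^X]\le2$. Since $\max(X,0)^2\le e^X$, the positive part of $X$ has $L^2$-norm at most $\sqrt2$. This is the first inequality, and the second follows from $\Cap(B)\ge2$.
\end{proof}

\section{Qualitative delocalisation}\label{sec:qual}

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
Suppose that $M:=\E\,\mu^\eta[|\phi(0)|]$ is finite. Shift-covariance gives $\E\,\mu^\eta[|\phi(x)|]=M$ for all $x$. By the definition of $R_{\Lambda_k}$ and Lemma~\ref{lem:shift},
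\[
\lambda\,\E\Big|\sum_{x\in\Lambda_k}\eta_x\Big|\le\E\,\mu^\eta[|R_{\Lambda_k}|]+2M\Cap(\Lambda_k)\le(C+2M)\Cap(\Lambda_k).
\]
For $\alpha>3/2$, the right-hand side is $o(\sqrt k)$ by~\eqref{eq:sizes}. This contradicts the central limit theorem for the $\eta_x$.
\end{proof}

\section{Scaling limit of the Green's function}\label{sec:scaling}

Let $[s]$ be the integer nearest to $s$, with ties broken towards $0$. Define
\[
u_N(t):=\frac{g_N([Nt])}{b_N}\qquad\text{and}\qquad V_N:=\sum_xg_N(x)^2=Nb_N^2\int_\R u_N(t)^2\,dt .
\]

\begin{proposition}[Convergence in $L^2$]\label{prop:scaling}
If $\alpha\in(3/2,\infty]$, then $u_N\to G_\alpha$ in $L^2(\R)$. In particular, $V_N/(Nb_N^2)\to\int_{-1}^1G_\alpha^2\in(0,\infty)$.
\end{proposition}

\subsection{Preliminaries: convergence of the operator}
The next computation is the source of the normalisation~\eqref{eq:bN}.

\begin{lemma}\label{lem:operator}
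Let $f\in C_c(\R)$ be smooth in a neighbourhood of $[-1,1]$, and let $f_N(x):=f(x/N)$. Then
\[
\max_{x\in\Lambda_N}\big|-Nb_NLf_N(x)-Af(x/N)\big|\underset{N\to\infty}{\longrightarrow}0 .
\]
\end{lemma}

\begin{proof}
Put $t=x/N$ and $D_t(z):=2f(t)-f(t+z)-f(t-z)$, so that
\[
-Lf_N(x)=\sum_{\ell\ge1}J(\ell)D_t(\ell/N).
\]
The estimates below are uniform in $|t|\le1$, with constants depending on $f$.

\smallskip
\underline{Case 1: $\alpha<3$.} Here $-Nb_NLf_N(x)=\frac1N\sum_{\ell\ge1}(\ell/N)^{-\alpha}D_t(\ell/N)$ is a Riemann sum for $Af(t)$. The integrand is uniformly continuous in $(t,z)\in[-1,1]\times[\varepsilon,1/\varepsilon]$. Since $|D_t(z)|\le C\min(z^2,1)$, the other values of $z$ contribute $O(\varepsilon^{3-\alpha}+\varepsilon^{\alpha-1})$ to both the sum and the integral. Let $N\to\infty$ and then $\varepsilon\to0$.

\smallskip
\underline{Case 2: $\alpha\ge3$.} We have $D_t(z)=-f''(t)z^2+O(z^3)$ for $z\le1$, and $D_t$ is bounded. Hence
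\[
-N^2Lf_N(x)=-f''(t)S(N)+O\Big(\sum_{\ell\ge1}\ell^2J(\ell)\min\Big(\frac\ell N,\frac{N^2}{\ell^2}\Big)\Big).
\]
If $\alpha=3$, then $S(N)\sim\ln N$ and the error is $O(1)$. If $\alpha>3$, then $S(N)\to\sigma_\alpha$ and the error tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of the convergence}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
\underline{Step 1: compactness.} Each $u_N$ is even, non-increasing on $(0,\infty)$ and zero for $|t|>1+\frac1{2N}$. By~\eqref{eq:pointwise}, for $0<|t|\le2$,
\[
0\le u_N(t)\le C\begin{cases}|t|^{\alpha-2}&\text{for }\alpha<2,\\ 1+\ln(2/|t|)&\text{for }\alpha\ge2.\end{cases}
\]
This majorant is in $L^2(-2,2)$ because $\alpha>3/2$. By Helly's selection theorem for monotone functions and dominated convergence, every subsequence has a further subsequence which converges almost everywhere and in $L^2$. Its limit $u$ vanishes outside $[-1,1]$, and it suffices to show that $u=G_\alpha$.

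\smallskip
\underline{Step 2: identification.} Take $h\in C_c^\infty(-1,1)$ and $v$ as in~\eqref{eq:dirichlet}. For $r\in(0,1)$, the dilated function $f(t):=v(rt)$ satisfies the assumptions of Lemma~\ref{lem:operator}. By scaling, $Af(t)=r^\gamma h(rt)$ on $[-1,1]$, where $\gamma:=\min(\alpha-1,2)$. Along the subsequence, that lemma and dominated convergence give
\[
\cE(g_N,f_N)=\int_\R u_N(t)\,\big(-Nb_NLf_N\big)([Nt])\,dt\longrightarrow r^\gamma\int_{-1}^1u(t)h(rt)\,dt .
\]
On the other hand, $|\cE(g_N,f_N)-v(0)|\le\sup_{|t|\ge r}|v(t)|$ by~\eqref{eq:green}. This supremum tends to $0$ as $r\uparrow1$, since $v$ is continuous and vanishes outside $(-1,1)$. Therefore
\[
\int_{-1}^1uh=v(0)=\int_{-1}^1G_\alpha h .
\]
As $h$ is arbitrary, $u=G_\alpha$ almost everywhere.
\end{proof}

\section{Quantitative delocalisation}

Recall that $m_N=\lambda\sum_xg(x)\eta_x$, so that $\E[m_N^2]=\lambda^2V_N$. The following estimate is the one of~\cite[Proposition~5.1]{CDFL}. We use it to conclude, and then prove it.

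\begin{proposition}[Distance to the real-valued ground state]\label{prop:compare}
For every $\eta$,
\[
\|\phi(0)-m_N\|_{L^2(\mu_N^\eta)}\le C(\alpha)\Big(1+\frac1\beta\Big)\begin{cases}\ln N&\text{for }\alpha\in(1,2),\\ (\ln N)^2&\text{for }\alpha=2,\\ b_N&\text{for }\alpha\in(2,\infty].\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha>3/2$, this bound is $o(\sqrt N\,b_N)$. By Proposition~\ref{prop:scaling},
\begin{equation}\label{eq:negligible}
\E\,\mu_N^\eta\big[(\phi(0)-m_N)^2\big]=o(V_N).
\end{equation}
The triangle inequality in $L^2$ then gives $\E\,\mu_N^\eta[\phi(0)^2]\sim\lambda^2V_N\sim\lambda^2Nb_N^2\int_{-1}^1G_\alpha^2$.

For $\alpha\le3/2$, \eqref{eq:pointwise} gives $V_N\le C\sum_{k=0}^N(k+1)^{2\alpha-4}\le C\ln N$. Hence
\[
\E\,\mu_N^\eta[\phi(0)^2]\le2\lambda^2V_N+C(\ln N)^2\le C(\ln N)^2.\qedhere
\]
\end{proof}

\subsection{Comparison with the ground state}

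\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Since $\phi$ vanishes outside $\Lambda_N$, \eqref{eq:green} gives $\phi(0)=\cE(g,\phi)$. Substituting $g=\sum_{k=0}^Na(k)\one_{\Lambda_k}$ here and in $m_N$, we obtain
\[
\phi(0)-m_N=\sum_{k=0}^Na(k)R_{\Lambda_k}(\phi).
\]
Apply the triangle inequality and Lemma~\ref{lem:shift}. Then group the indices into the blocks $n-1\le k\le2n-2$ with $n=1,2,4,\dots$, and use~\eqref{eq:tent} on each block. With $K:=\frac12+\frac1\beta$, this gives
\[
\|\phi(0)-m_N\|_{L^2(\mu_N^\eta)}\le K\sum_{k=0}^Na(k)\Cap(\Lambda_k)\le3K\sum_{\substack{n=1,2,4,\dots\\ n\le N+1}}\frac n{S(n)}\Cap(\Lambda_{2n}).
\]
The last sum has $O(\ln N)$ terms, which we bound by~\eqref{eq:sizes}. Each is at most $C$ if $\alpha<2$, and at most $C\ln N$ if $\alpha=2$. If $\alpha>2$, the capacities are bounded and the bounds on $n/S(n)$ grow geometrically, so the sum is at most $Cb_N$.
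\end{proof}

\section{Central limit theorem}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Proposition~\ref{prop:scaling},
\[
\frac{g(0)^2}{Nb_N^2}=\int_{|t|\le1/(2N)}u_N(t)^2\,dt\longrightarrow0 .
\]
Thus $\theta_N:=\max_xg(x)/\sqrt{V_N}=g(0)/\sqrt{V_N}$ tends to $0$. The variables $X_x:=g(x)\eta_x/\sqrt{V_N}$ are independent and centred, their variances add up to $1$, and for every $\varepsilon>0$,
\[
\sum_x\E\big[X_x^2\one_{\{|X_x|>\varepsilon\}}\big]\le\E\big[\eta_0^2\one_{\{|\eta_0|>\varepsilon/\theta_N\}}\big]\longrightarrow0 .
\]
By Lindeberg's theorem, $m_N/(\lambda\sqrt{V_N})=\sum_xX_x$ converges in law to $\mathcal N(0,1)$. By~\eqref{eq:negligible}, so does $\phi(0)/(\lambda\sqrt{V_N})$. Finally, $\lambda^2V_N\sim\E\,\mu_N^\eta[\phi(0)^2]$.
\end{proof}

\appendix
\section{Monotonicity of the Green's function}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:green}, item (1)]
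Regard $a(y)=g(y)-g(y+1)$ as a function on $\Z$. As $g$ is even and non-negative, $a(-1-y)=-a(y)$ for all $y$, and $a(y)\ge0$ for $y\ge N$.

Suppose that $m:=\min_{y\ge0}a(y)<0$, and let $x\ge0$ be the largest point where this minimum is attained. Then $x\le N-1$, so
\[
La(x)=Lg(x)-Lg(x+1)=-\delta_0(x)\le0 .
\]
On the other hand, pairing each $y\ge0$ with $-1-y$ gives
\[
La(x)=\sum_{y\ge0}\big[J(x-y)-J(x+y+1)\big]\big(a(y)-m\big)-2m\sum_{y\ge0}J(x+y+1).
\]
In the first sum, the term $y=x$ vanishes. The other terms are non-negative because $1\le|x-y|<x+y+1$, and the term $y=x+1$ is positive by the choice of $x$. Since $-2m>0$, we get $La(x)>0$, a contradiction.
\end{proof}

\end{document}
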